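\documentclass{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\EE}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\bmax}{b_{\max}}
\newcommand{\shbm}{\textup{SH$b$M}}
\newcommand{\maxw}{\textup{\textsc{MaxW}-SH$b$M}}

\title{Short Proofs for Stable $b$-Matching\\ in Laminar and Subpath Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the \textsc{Stable Hypergraph $b$-Matching} problem. Bir\'o, Cs\'aji and
Schlotter proved it tractable on two classes of unimodular hypergraphs: laminar
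hypergraphs, and subpath hypergraphs with edges of bounded size, where one can also
maximize a weight function. We give simpler, self-contained proofs of both results.

For laminar hypergraphs, we start with all edges and let the most overloaded vertices
discard their worst ones. Correctness follows from one observation: a vertex of maximum
excess remains one until the end. For subpath hypergraphs, we describe stable
$b$-matchings by cutoffs and read them off as the paths of a layered digraph. This gives
the known running time, improved by a factor exponential in the size of the largest edge.
\end{abstract}

\section{Introduction}

The stable matching model of Gale and Shapley~\cite{GS} extends from pairs to larger
coalitions if we replace the graph of acceptable pairs by a hypergraph. In the
\textsc{Stable Hypergraph $b$-Matching} (\shbm) problem, each vertex $v$ ranks the edges
that contain it and may take part in at most $b(v)$ of them. We look for a set of edges
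within these capacities such that every unused edge has a vertex that is filled with
better edges.

On unimodular hypergraphs a solution always exists by Scarf's Lemma~\cite{Scarf,BF,BCS},
but finding one is $\mathsf{PPAD}$-complete~\cite{Csaji}. The central positive result of
Bir\'o, Cs\'aji and Schlotter~\cite{BCS} identifies two tractable subclasses:
\begin{itemize}
\item in a \emph{laminar} hypergraph, a stable $b$-matching can be found in polynomial
time \cite[Theorem~4.1]{BCS};
\item in a \emph{subpath} hypergraph, a maximum-weight stable $b$-matching can be found in
time $O((\Delta(\bmax+1))^{\ell}\,|\EE|\log\omega)$ \cite[Theorem~4.4]{BCS}.
\end{itemize}
Here $\EE$ is the edge set, and $\Delta$, $\bmax$, $\ell$ and $\omega$ bound the degrees,
capacities, edge sizes and absolute weights. This note reproves both statements in full.
The other results of~\cite{BCS}, on hardness, dual admission and subtree hypergraphs, are
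not treated here.

\subsection{Our Contribution}

We begin with laminar hypergraphs. The algorithm of~\cite{BCS} visits the edges from
smaller to larger, inserts each one that blocks the current solution, and then repairs the
capacities. Its analysis shows that the edges removed in a repair lie inside the inserted
edge and differ from it. It deduces that loads never fall and that the worst edge of a
saturated vertex never deteriorates, and finally treats edges never inserted and edges
removed later as separate cases.

We keep one device from that algorithm: when several vertices name their worst edges, only
the inclusion-wise maximal ones are deleted. Our observation is that this step is a
complete algorithm by itself, provided that we start from the whole edge set and consult
only the vertices of \emph{maximum} excess. No insertions, processing order or blocking
tests remain, and the proof needs a single invariant (Theorem~\ref{thm:laminar}).

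We then turn to subpath hypergraphs. As in~\cite{BCS}, we move a window along the path and
record a threshold and a load for each vertex in it. There, a threshold is a promise about
the worst edge of a $b$-matching that is built alongside it. Two inductive lemmas, each
with two cases, show that the stored $b$-matchings keep these promises, account for their
blocking edges, and represent all other partial solutions. We let the thresholds
\emph{define} the $b$-matching instead. Stability is then settled once, before the
algorithm is described (Lemma~\ref{lem:cutoff}), and the dynamic program only has to count
edges (Theorem~\ref{thm:subpath}). Table~\ref{tab:compare} summarizes the comparison.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}lll@{}}
\toprule
 & \textbf{Proof in~\cite{BCS}} & \textbf{This note}\\
\midrule
Laminar & test, insert and repair & delete only\\
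        & $|\EE|$ rounds & at most $\Delta$ rounds\\
\addlinespace
Subpath & strategies paired with partial solutions & cutoffs determine the solution\\
        & $(\bmax+1)^{\ell}$ load vectors & $\binom{\bmax+\ell-1}{\ell-1}$ load vectors\\
\bottomrule
\end{tabular}
\caption{The earlier proofs and the present ones.}
\label{tab:compare}
\end{table}

\subsection{Related Work}

Aharoni and Fleiner~\cite{AF} derived fractional stable matchings in hypergraphs from
Scarf's Lemma, and Bir\'o and Fleiner~\cite{BF} added capacities. For unit capacities,
polynomial-time algorithms were given for arborescence hypergraphs by Chandrasekaran et
al.~\cite{CFHS} and for network hypergraphs by Chandrasekaran and Kalathur~\cite{CK}. With
general capacities, Cs\'aji~\cite{Csaji} showed that the problem is
$\mathsf{PPAD}$-complete already on network hypergraphs. Both~\cite{CK} and~\cite{Csaji}
refer to~\cite{BCS} for the two results above, and we know of no other proof of either.

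Describing stable matchings by cutoffs is a standard idea in college admissions; see
Balinski and S\"onmez~\cite{BS} and Azevedo and Leshno~\cite{AL}. Lemma~\ref{lem:cutoff}
is the hypergraph form of their description. Westkamp~\cite{West} studies processes that
adjust cutoffs according to excess demand in two-sided markets. Lowering the largest
violations in step, as our first algorithm does, is reminiscent of the artificial variable
in Lemke's method~\cite{Lemke}. For dynamic programming on stable marriage instances of
bounded width, see Gupta, Saurabh and Zehavi~\cite{GSZ}. Our proofs rely on none of these
results.

\paragraph*{Organization.}
Section~\ref{sec:prelim} contains the definitions. We treat laminar hypergraphs in
Section~\ref{sec:laminar} and subpath hypergraphs in Section~\ref{sec:subpath}; the two can
be read independently. Section~\ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prelim}

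\subsection{Notation and Terminology}

Write $[n]=\{1,\dots,n\}$. A \emph{hypergraph} $\HH=(V,\EE)$ consists of a finite set $V$
of vertices and a finite family $\EE$ of non-empty subsets of $V$, called edges. We assume
that every vertex lies in some edge. Distinct edges may have the same vertex set, in which
case they are \emph{parallel}. For $M\subseteq\EE$, let $M(v)$ be the set of edges of $M$
containing $v$; its size is the \emph{load} of $v$. The degree of $v$ is $d(v)=|\EE(v)|$.
We put $\Delta=\max_v d(v)$ and $\ell=\max_e|e|$.

\medskip\noindent{\bf Hypergraph classes.}
A hypergraph is \emph{laminar} if, whenever two edges intersect, one of them contains the
other. It is a \emph{subpath hypergraph} if its vertices can be ordered so that every edge
is an interval. As in~\cite{BCS}, we take such an order as given; it can also be computed
in linear time~\cite{BL}. Both classes are \emph{unimodular}, that is, their incidence
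matrices are totally unimodular.

\subsection{Stable Hypergraph Matching}

Each vertex $v$ has an integer capacity $b(v)\ge0$ and a strict preference order $\succ_v$
on $\EE(v)$. A set $M\subseteq\EE$ is a \emph{$b$-matching} if $|M(v)|\le b(v)$ for all
$v$, and it \emph{saturates} $v$ if $|M(v)|=b(v)$.

\begin{definition}
A $b$-matching $M$ \emph{dominates} an edge $e$ at $v\in e$ if it saturates $v$ and $v$
prefers every edge of $M(v)$ to $e$. It is \emph{stable} if it dominates each edge of
$\EE\setminus M$ at some vertex.
\end{definition}

\begin{center}
\fbox{\begin{minipage}{0.94\linewidth}
\textsc{Stable Hypergraph $b$-Matching} (\shbm)\\[3pt]
\textbf{Input:} A hypergraph $\HH=(V,\EE)$, capacities $b$ and preferences
$(\succ_v)_{v\in V}$.\\
\textbf{Output:} A stable $b$-matching.
\end{minipage}}
\end{center}

In \maxw\ we are also given weights $w:\EE\to\mathbb{Z}$, and the output must maximize
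$w(M)=\sum_{e\in M}w(e)$ among stable $b$-matchings. Let $\omega\ge2$ be an upper bound on
all $|w(e)|$. We charge $O(\log\omega)$ time for adding or comparing weights, and constant
time for operations on indices and pointers. We assume $\bmax=\max_v b(v)\ge1$, since
otherwise the answer is $\emptyset$.

\section{\texorpdfstring{SH$b$M}{SHbM} for Two Classes of Unimodular Hypergraphs}

\subsection{Laminar Hypergraphs}\label{sec:laminar}

For any set $M\subseteq\EE$, call $|M(v)|-b(v)$ the \emph{excess} of $v$.
Algorithm~\ref{alg:laminar} deletes edges until no excess is positive.

\begin{algorithm}[H]
\caption{\shbm\ on a laminar hypergraph}\label{alg:laminar}
\begin{algorithmic}[1]
\State $M:=\EE$
\While{some vertex has positive excess}
  \State Let $X$ be the set of vertices of maximum excess.
  \State Each $v\in X$ marks its worst edge in $M(v)$.
  \State Delete from $M$ the inclusion-wise maximal marked edges (among parallel ones,
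  only one).
\EndWhile
\State \textbf{return} $M$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:laminar}
On a laminar hypergraph, Algorithm~\ref{alg:laminar} finds a stable $b$-matching in at
most $\Delta$ rounds, and hence in polynomial time.
\end{theorem}

\begin{proof}
Consider a round in which the maximum excess is $k>0$. The deleted edges cover $X$,
because every marked edge is contained in one of them, and they are pairwise disjoint by
laminarity. So each vertex of $X$ loses exactly one edge, and its excess becomes $k-1$.
Every other vertex had excess at most $k-1$ already. Thus \emph{the maximum excess drops
by exactly one, and every vertex that attained it still attains it}.

It follows that the algorithm stops with a $b$-matching after at most $\Delta$ rounds, and
that every vertex that was ever in $X$ ends with excess $0$, that is, saturated. Now let
$e$ be a deleted edge, and let $v$ be a vertex that marked it. Then $v$ prefers all of its
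surviving edges to $e$, and $v$ ends saturated. So the output dominates $e$ at $v$.
\end{proof}

\begin{example}
Let $u$ and $v$ have capacity $1$, and take edges $f=\{u,v\}$, $g=\{u\}$ and two parallel
edges $h,h'$ on $\{v\}$, with $f\succ_u g$ and $h\succ_v f\succ_v h'$. In the first round
$X=\{v\}$, and $h'$ is deleted. In the second, $u$ marks $g$ and $v$ marks $f$, so only
$f$ is deleted. The output is $\{g,h\}$. If all vertices of positive excess were allowed
to mark, then $g$ would be deleted in the first round, and the output $\{h\}$ would be
unstable.
\end{example}

\subsection{Subpath Hypergraphs}\label{sec:subpath}

\begin{theorem}\label{thm:subpath}
On subpath hypergraphs, \maxw\ can be solved in time $O(N\ell^2|\EE|\log\omega)$, where
$N=\Delta^{\ell}\binom{\bmax+\ell-1}{\ell-1}$. In particular, it can be solved in time
$O((\Delta(\bmax+1))^{\ell}\,|\EE|\log\omega)$.
\end{theorem}

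An edge through a vertex of capacity $0$ belongs to no $b$-matching and is always
dominated. We discard such edges, and then any isolated vertices. So we may assume that
$b(v)\ge1$ and $d(v)\ge1$ for all $v$, that $V=[n]$, and that every edge is an interval.

\medskip\noindent{\bf Cutoffs.}
Let $r_v(e)\in[d(v)]$ be the rank of $e$ in the list of $v$, with rank $1$ for the best
edge.

\begin{definition}
A \emph{cutoff vector} $t$ on $W\subseteq V$ assigns a number $t(v)\in[d(v)]$ to each
$v\in W$. An edge $e\subseteq W$ \emph{passes} $t$ if $r_v(e)\le t(v)$ for all $v\in e$.
For a cutoff vector $t$ on $V$, let $M_t$ be the set of edges that pass it. We say that
$t$ \emph{clears} $v$ if
\[
|M_t(v)|\le b(v),\quad\text{with equality if } t(v)<d(v).
\]
\end{definition}

\begin{lemma}\label{lem:cutoff}
The stable $b$-matchings are exactly the sets $M_t$ for which $t$ clears every vertex.
\end{lemma}

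\begin{proof}
If $t$ clears every vertex, then $M_t$ is a $b$-matching. An edge $e\notin M_t$ has a
vertex $v$ with $t(v)<r_v(e)\le d(v)$. This vertex is saturated by edges of rank at most
$t(v)$, so $e$ is dominated at $v$.

Conversely, let $M$ be stable. Let $t(v)$ be the rank of the worst edge of $M(v)$ if $v$
is saturated, and $d(v)$ otherwise. Every edge of $M$ passes $t$, and every other edge
fails at a vertex where it is dominated. So $M=M_t$, and $t$ clears every vertex by its
definition.
\end{proof}

\noindent{\bf The algorithm.}
We choose the cutoffs from left to right. Let $\EE_i$ be the set of edges whose first
vertex is $i$, and for $0\le i\le n$ let
\[
W_i=\{v\in V: i<v<i+\ell\}.
\]
An edge that starts at or before $i$ can reach beyond $i$ only into $W_i$.
Algorithm~\ref{alg:subpath} builds a digraph with layers $0,\dots,n$, possibly with
parallel arcs. A node of layer $i$ records the cutoffs on $W_i$ and the loads placed on
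$W_i$ by the edges chosen from $\EE_1\cup\dots\cup\EE_i$. A load vector is read as $0$
outside its domain. A \emph{full path} runs from layer $0$ to layer $n$, and it
\emph{yields} the union of the labels of its arcs.

\begin{algorithm}[H]
\caption{\maxw\ on a subpath hypergraph}\label{alg:subpath}
\begin{algorithmic}[1]
\State Let layer $0$ consist of the pairs $(\tau,\mathbf{0})$, where $\tau$ is a cutoff
vector on $W_0$.
\For{$i=1$ \textbf{to} $n$}
  \ForAll{$(\tau,\lambda)$ in layer $i-1$ and cutoff vectors $\sigma$ on $\{i\}\cup W_i$
  extending $\tau$}\label{line:loop}
    \State $A:=\{e\in\EE_i: e\text{ passes }\sigma\}$
    \State $\mu(v):=\lambda(v)+|A(v)|$ for each $v\in\{i\}\cup W_i$\label{line:load}
    \If{$\mu(i)\le b(i)$, with equality if $\sigma(i)<d(i)$,}\label{line:test}
      \State Put the node $(\sigma|_{W_i},\mu|_{W_i})$ into layer $i$, unless it is
      already there.
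      \State Add an arc from $(\tau,\lambda)$ to this node, with label $A$ and weight
      $w(A)$.
    \EndIf
  \EndFor
\EndFor
\State \textbf{return} the set yielded by a full path of maximum weight
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:paths}
The sets yielded by full paths are exactly the sets $M_t$ for which $t$ clears every
vertex.
\end{lemma}

\begin{proof}
Given a cutoff vector $t$ on $V$, start at $(t|_{W_0},\mathbf{0})$ and try to follow a
path by taking $\sigma=t|_{\{i\}\cup W_i}$ in step $i$. Every full path arises in this way
from some $t$, because the vectors $\sigma$ of consecutive arcs agree on their common
domain. In step $i$ we have $A=M_t\cap\EE_i$, so by line~\ref{line:load} and induction,
$\mu(v)$ counts the edges of $M_t(v)$ that start at or before $i$. In particular
$\mu(i)=|M_t(i)|$, and line~\ref{line:test} tests whether $t$ clears $i$. Hence we reach
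layer $n$ if and only if $t$ clears every vertex, and in that case the path yields $M_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subpath}]
By Lemmas~\ref{lem:cutoff} and~\ref{lem:paths}, the full paths yield exactly the stable
$b$-matchings. The labels along a path are disjoint, so the path has the same weight as
the set it yields. Thus Algorithm~\ref{alg:subpath} is correct.

For the running time, note that $\mu$ counts intervals starting at or before $i$, so
$\mu(i)\ge\mu(i+1)\ge\cdots$. Every stored load vector is therefore a non-increasing
sequence in $\{0,\dots,\bmax\}$ of length $|W_i|\le\ell-1$, and a layer has at most
$\Delta^{\ell-1}\binom{\bmax+\ell-1}{\ell-1}$ nodes. Since $\sigma$ extends $\tau$ to at
most one new vertex, the loop on line~\ref{line:loop} runs at most $N$ times for each $i$,
with $O(\ell(|\EE_i|+1))$ operations each time. Repeated nodes are identified by radix
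sort in $O(N\ell)$ time per layer. One sweep through the layers finds a heaviest full
path, keeping for each node the best weight of a path reaching it and the last arc of that
path. As $n\le\ell|\EE|$, the total time is $O(N\ell^2|\EE|\log\omega)$.

Finally, $2(\bmax+j)\le(\bmax+1)(j+1)$ for all $j\ge1$, so
\[
\binom{\bmax+\ell-1}{\ell-1}=\prod_{j=1}^{\ell-1}\frac{\bmax+j}{j}
\le\ell\Bigl(\frac{\bmax+1}{2}\Bigr)^{\ell-1}.
\]
Hence $N\ell^2\le\ell^3\,2^{-\ell}(\Delta(\bmax+1))^{\ell}$, and the second bound follows
because $\ell^3\,2^{-\ell}\le4$.
\end{proof}

\section{Conclusions}\label{sec:concl}

We have reproved the two tractability theorems of~\cite{BCS} for laminar and subpath
hypergraphs. In both proofs the saving has the same source: a vertex only ever rejects a
final segment of its list, so stability reduces to checking that every vertex that rejects
something ends up saturated.

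Our arguments do not settle the question, left open in~\cite{BCS}, of whether a stable
$b$-matching can be found in polynomial time in subpath hypergraphs with edges of
unbounded size. Algorithm~\ref{alg:laminar} uses laminarity only to select marked edges
that cover each vertex of $X$ exactly once. For intervals this may be impossible, for
instance when $X=\{1,2,3\}$ and the marked edges are $\{1,2\}$ and $\{2,3\}$.

\end{document}
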